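\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title[Complex attractors from a single orbit]{Algorithmically complex attractors from a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Sablik located the attractors of computable dynamical systems in the arithmetical hierarchy and showed that their bounds are attained. We give a short proof of this result. One explicit map of Cantor space sends every typical orbit, after finitely many steps, onto the shift orbit of a sequence of our choice, so each example reduces to writing down a sequence. We also recover their computable interval map with a non-computable transitive Cantor attractor and a unique, non-computable, physical measure. In our version this attractor is topological as well as metric and statistical.
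\end{abstract}

\maketitle

\section{Introduction}

A program that evaluates a map to any precision can follow its orbits for any finite time. It may still be unable to draw the set on which typical orbits accumulate, or to compute their distribution. Rojas and Sablik \cite{RS} measured this difficulty. They showed that topological and metric attractors of computable maps are $\Pi_2$, that statistical attractors are $\Sigma_2$, and that strongly attracting sets are $\Pi_1$. Their main contribution is that all these bounds are sharp.

Their proof builds a separate system for each bound. In two of the systems, blocks of a random configuration are erased, and the ergodic averages of what remains have to be estimated. In the others, infinitely many moving markers decide which blocks may cross them, and a second layer is added to separate measure from category.

None of this machinery is needed. Consider the map of $\{0,1\}^\N$ that looks for the first occurrence of $11$, overwrites everything from there on with $0$ followed by a fixed computable sequence $z$, and then shifts. It is computable, because a late occurrence only affects late symbols. If $z$ contains no $11$, then the overwriting happens only once, and every typical orbit falls onto the shift orbit of $z$. The attractors are therefore the limit set and the statistics of the single sequence $z$, which we are free to choose. A small variation of this map gives all the examples.

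\bigskip
\noindent\textbf{Structure of the paper and main results.}
Call a probability measure on $\{0,1\}^\N$ \emph{admissible} if it is shift-invariant, ergodic and of full support. The other notions are defined in Section~\ref{sec:def}.

\begin{maintheorem}
Each of the following is realized by a computable map of $\{0,1\}^\N$, for all admissible reference measures at once.
\begin{itemize}
\item[(a)] A $\Pi_1$-complete set $A$ is the topological, metric and statistical attractor. It is strongly attracting and contains $\omega(x)$ for every $x$. The map acts on $A$ as a topologically mixing shift of positive entropy. The unique physical measure is not computable.
\item[(b)] A $\Pi_2$-complete set is both the topological and the metric attractor.
\item[(c)] The metric attractor is computable and the topological attractor is $\Pi_2$-complete. For another map, the metric attractor is $\Pi_2$-complete and the topological attractor is computable.
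\item[(d)] The statistical attractor is $\Sigma_2$-complete.
\end{itemize}
Each of the following is realized by a computable map of $[0,1]$, with Lebesgue measure as reference.
\begin{itemize}
\item[(e)] A $\Pi_1$-complete transitive Cantor set is the topological, metric and statistical attractor. The unique physical measure is not computable.
\item[(f)] A $\Pi_2$-complete set is both the topological and the metric attractor. For another map, the statistical attractor is $\Sigma_2$-complete.
\end{itemize}
\end{maintheorem}

Parts (a)--(d) are Theorems 2--5 of \cite{RS}, and (e), (f) contain its Corollaries 1 and 2. (We follow the numbering of the arXiv version.) Two points go beyond \cite{RS}: there, (c) is proved only for the uniform measure, and the interval attractors are not shown to be topological.

Section~\ref{sec:upper} gives a condensed proof of the upper bounds, which the later sections do not use. Section~\ref{sec:symbolic} constructs the map and proves (a)--(d). Section~\ref{sec:interval} proves (e) and (f). No result of \cite{RS} is used. In particular we bypass, and do not reprove, their Theorem~6, which embeds an arbitrary computable map of Cantor space in the interval by means of a Cantor set of positive measure.

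\medskip
\noindent\textbf{Related work.}
We keep several ideas from \cite{RS}: integers are coded by runs of $1$'s, a position serves as a bound on computation time, the map acts as the shift after one iteration, very long runs distinguish generic points from random ones, and interval maps are obtained by filling the gaps of a Cantor set. The new step is to discard the tail of the initial condition rather than filter it.

The other ingredients are classical. Cantor space retracts onto each of its non-empty closed subsets \cite[Proposition~2.8]{Kechris}, and our map is the shift composed with such a retraction. Statistics are commonly prescribed by concatenating periodic words \cite{Sigmund}. Cellular automata that replace their input by a prescribed computable sequence of words appear in \cite{BDPST,HS}, where locality makes the task much harder; see \cite{ENT} for their topological attractors. Flat pieces are a familiar way to steer almost every orbit of an interval map, used for instance in \cite{FHKO}. Finally, Rojas and Yampolsky \cite{RY} found a computable quadratic map with a non-computable physical measure. Like ours, and unlike those of \cite{RS}, that measure is a weighted sum of periodic orbits.

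\section{Preliminary definitions}\label{sec:def}

\subsection{Three kinds of attractor}
Let $T$ be a continuous map of a compact metric space $X$ with a reference probability measure $\lambda$. Write $\omega(x)$, or $\omega_T(x)$, for the set of limit points of the orbit of $x$, and put $\rho(A)=\{x:\omega(x)\subset A\}$. We say that $x$ \emph{has distribution} $\mu$ if $\frac1n\sum_{t<n}\delta_{T^tx}\to\mu$ weakly. In that case $\mu$ is invariant and $\supp\mu\subset\omega(x)$. The first two notions below go back to Milnor \cite{Milnor}.

\begin{definition}
A closed set $A$ is the \emph{metric} (respectively \emph{topological}) \emph{attractor} if $X\setminus\rho(A)$ is null (respectively meager), and so is $\rho(A')$ for every closed $A'\subsetneq A$. It is the \emph{statistical attractor} if $\lambda$-almost all points have the same distribution $\mu$ and $A=\supp\mu$. Then $\mu$ is the unique \emph{physical measure}.
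\end{definition}

In particular, $A$ is the metric attractor if $\omega(x)=A$ for almost every $x$, and the topological attractor if $\omega(x)=A$ for generic $x$.

A closed invariant set $A$ is \emph{strongly attracting} if $A=\bigcap_nT^n(U)$ for some open $U\supset A$ with $T(\overline U)\subset U$. It is \emph{transitive} if some orbit in $A$ is dense in $A$, \emph{minimal} if all are, and \emph{exact} if each ball that meets $A$ has an iterate containing $A$.

\subsection{Computability and closed sets}
A \emph{computable metric space} has a dense sequence of points whose mutual distances are uniformly computable. The balls $B=B(s,r)$ with centre in this sequence and rational radius are \emph{ideal}, and $\overline B=\{x:d(s,x)\le r\}$. An open set is \emph{r.e.}\ if it is the union of a recursively enumerable family of ideal balls. A map is \emph{computable} if the preimages of ideal balls are uniformly r.e. Equivalently, its values can be approximated algorithmically from approximations of the argument. A measure is \emph{computable} if the measures of r.e.\ open sets can be uniformly enumerated from below. Integrals of bounded computable functions are then uniformly computable \cite{HR}. A compact space is \emph{recursively compact} if one can semi-decide whether an r.e.\ open set covers it.

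\begin{definition}
A closed set $K$ is $\Sigma_n$ if $\{B:B\cap K\ne\emptyset\}$ is a $\Sigma_n$ set of ideal balls. It is $\Pi_n$ if $\{B:\overline B\cap K\neq\emptyset\}$ is a $\Pi_n$ set of ideal balls. It is \emph{complete} for its class if the set of balls in question is many-one complete, and \emph{computable} if it is both $\Sigma_1$ and $\Pi_1$.
\end{definition}

Many-one completeness implies completeness in the sense of \cite{RS}, which is defined through enumerations. Note also that the support of a computable measure is $\Sigma_1$, since an open ball meets the support exactly when it has positive measure.

\section{Complexity upper bounds}\label{sec:upper}

The following is Theorem~1 of \cite{RS}, with one hypothesis added in (vi); see Remark~\ref{rem:exact}. The proof is a shortened form of theirs.

\begin{proposition}\label{prop:upper}
Let $T$ be a computable map of a recursively compact space $X$, let $\lambda$ be computable, and let $A\ne\emptyset$ be closed and invariant. Then $A$ is $\Pi_2$ if it is {\rm(i)} the topological or {\rm(ii)} the metric attractor. It is $\Sigma_2$ if {\rm(iii)} it is the statistical attractor, and $\Pi_1$ if {\rm(iv)} it is strongly attracting.

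If $A$ is $\Pi_n$, then it is also $\Sigma_n$ provided that {\rm(v)} $A$ is minimal, or {\rm(vi)} $A$ is exact, the images of ideal balls are uniformly r.e.\ open sets, and $T^{-1}A\subset A$.
\end{proposition}

\begin{proof}
Fix an ideal ball $B=B(s,r)$.

(i), (ii). If $\omega(x)\subsetneq A$, then $x\in\rho(A\setminus B')$ for one of the countably many ideal balls $B'$ that meet $A$. Hence $\omega(x)=A$ for generic, respectively almost every, $x$. The r.e.\ open sets $V_k=\bigcup_{t\ge k}T^{-t}B(s,r+1/k)$ decrease to $\{x:\omega(x)\cap\overline B\ne\emptyset\}$. So in case (i), by Baire's theorem, $\overline B$ meets $A$ if and only if every $V_k$ meets every ideal ball. In case (ii), it does so if and only if $\lambda(V_k)>1/2$ for every $k$. Both conditions are $\Pi_2$.

(iii). Let $g=\max(0,r-d(s,\cdot))$. The uniformly computable numbers $c_n=\frac1n\sum_{t<n}\int g\circ T^t\,d\lambda$ tend to $\int g\,d\mu$ by dominated convergence. So $B$ meets $A$ if and only if $\exists k\,\forall n\ge k\ (c_n\ge1/k)$.

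(iv). The compact sets $T^n(\overline U)$ decrease to $A$, and hence $T(A)=A$. Choose a finite union $K$ of closed ideal balls with $A\subset K\subset U$. Then $A\subset T^nK\subset T^n\overline U$. So $\overline B$ misses $A$ if and only if it misses some $T^nK$, that is, $(X\setminus K)\cup T^{-n}(X\setminus\overline B)=X$ for some $n$. This is semi-decidable.

(v), (vi). Put $V=\bigcup_tT^{-t}B$ in case (v) and $V=\bigcup_tT^tB$ in case (vi). Then $B$ meets $A$ if and only if $A\subset V$. This inclusion says that $X$ is covered by $V$ and finitely many ideal balls $B'$ with $\overline{B'}\cap A=\emptyset$, which is a $\Sigma_n$ condition.
\end{proof}

\section{Complex attractors in Cantor space}\label{sec:symbolic}

\subsection{Symbolic notation}
From now on $X=\{0,1\}^\N$, and $\sigma$ is the shift. We write $x_{[i,j)}=x_i\cdots x_{j-1}$, and $[u]$ for the set of configurations that begin with the word $u$. These cylinders are the ideal balls, open and closed alike. So a closed set $K$ has the same complexity as the set of words
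\[
L(K)=\{u:[u]\cap K\ne\emptyset\},
\]
which also determines $K$. The words of $L(\omega_\sigma(y))$ are those that occur infinitely often in $y$.

\subsection{The map}
Let $H$ be a non-empty r.e.\ set of positive integers. Let $H_i$ consist of the elements of $H$ that are smaller than $i$ and are enumerated within $i$ steps. A \emph{fault} of a word or configuration is an occurrence of $01^e0$ that starts at a position $i$ with $e\in H_i$. Whether a word has a fault is decidable. Put
\[
Y_H=\{x: x\text{ has no fault}\},\qquad
A_H=\{x:\text{no }01^e0\text{ with }e\in H\text{ occurs in }x\}.
\]
Both sets are closed and $A_H\subset Y_H$. Since $H_i\subset H_{i+1}$, we have $\sigma(Y_H)\subset Y_H$.

Fix $e\in H$. A configuration in which $01^e0$ occurs infinitely often lies outside $Y_H$. Such configurations are dense, and by the ergodic theorem they have full measure for every admissible measure. Thus \emph{the complement of $Y_H$ is open, dense and of full measure}.

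\begin{lemma}\label{lem:map}
Let $Z:X\to X$ be a computable map with values in $Y_H$. There is a computable map $T:X\to X$ such that
\begin{itemize}
\item[(i)] if $x\notin Y_H$, then $T^n(x)=\sigma^n(Z(x))$ for all large $n$;
\item[(ii)] $T=\sigma$ on $Y_H$, and $\bigcap_nT^n(X)=A_H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in Y_H$ put $\pi(x)=x$. For $x\notin Y_H$, let $m\geq1$ be the length of the longest prefix of $x$ without a fault, and put
\[
\pi(x)=x_{[0,m)}\;1^m\;Z(x)_{[2m,\infty)}.
\]
Define $T=\sigma\circ\pi$.

To compute the first $n$ symbols of $\pi(x)$, inspect $x_{[0,n)}$. If it has no fault, it is the answer. Otherwise it reveals $m$, and the formula applies. So $T$ is computable.

The configuration $\pi(x)$ has no fault. The first and third pieces have none, because they keep the positions they had in $x$ and in $Z(x)$. An occurrence of $01^e0$ that meets the middle piece must contain it, so it starts at a position $i<m\le e$, and then $e\notin H_i$.

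Thus $\pi$ maps $X$ onto $Y_H$, where $T=\sigma$. It follows that $T^n=\sigma^n\circ\pi$ for all $n\ge1$. This gives (i) for $n\ge2m$, and also $T^n(X)=\sigma^n(Y_H)$. If $e\in H_n$, no point of $\sigma^n(Y_H)$ contains $01^e0$, so $\bigcap_nT^n(X)\subset A_H$. Conversely, each $x\in A_H$ is the image of the point $x_0x\in A_H$, so $A_H\subset T^n(X)$ for all $n$.
\end{proof}

By (i), a typical $x$ has the same limit set and distribution under $T$ as $Z(x)$ has under $\sigma$. It remains to choose $Z$. Except in part (a) we take $H=\{1\}$, and then it is enough that $Z(x)$ never contains $010$.

\subsection{$\Pi_2$-complete and wild attractors}
Every $\Pi_2$ set $P\subset\{2,3,\dots\}$ is the set of values taken infinitely often by an unbounded computable sequence of integers $p_n\geq2$. Indeed, write $P=\{e\geq 2:\forall i\,\exists j\ \Phi(e,i,j)\}$ with $\Phi$ decidable. Enumerate without repetition the pairs $(e,k)$ with $e\ge2$ and $\forall i<k\,\exists j\ \Phi(e,i,j)$, which include all pairs $(e,0)$, and keep the first coordinates.

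For $S\subset\{2,3,\dots\}$, let $K_S$ be the closed set with
\[
L(K_S)=\{0^i1^e0^j:\ i,e,j\geq 0,\text{ and } e\in S\text{ or }iej=0\}.
\]
It is computable if $S$ is, and $\Pi_2$-complete if $S$ is.

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
Let $P\subset Q\subset\{2,3,\dots\}$ be $\Pi_2$ sets, with sequences $(p_n)$ and $(q_n)$ as above. We find a map with metric attractor $K_P$ and topological attractor $K_Q$. Let $\chi_n(x)=1$ if $x_{[n,2n)}=1^n$, and $\chi_n(x)=0$ otherwise. Apply Lemma~\ref{lem:map} to the concatenation
\begin{equation}\label{eq:Z}
Z(x)=\prod_{n\ge1}\ 0^n\,1^{p_n}\,0^n\,1^{q_n\chi_n(x)}.
\end{equation}
The runs of $0$'s in $Z(x)$ have lengths tending to infinity, and the runs of $1$'s have unbounded lengths. Hence $\omega_\sigma(Z(x))=K_{S(x)}$, where $S(x)$ is the set of lengths taken by infinitely many runs of $1$'s. Clearly $P\subset S(x)\subset Q$.

Let $\lambda$ be admissible. By the ergodic theorem, for almost every $x$ the word $x_{[n,2n)}$ contains $(\lambda[0]+o(1))n$ zeros. So $\chi_n(x)=0$ for large $n$, and $S(x)=P$. On the other hand, for each $e\in Q$ and each $N$, the set of $x$ such that $\chi_n(x)=1$ for some $n\ge N$ with $q_n=e$ is open and dense. So $S(x)=Q$ for generic $x$.

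Now let $E\subset\{2,3,\dots\}$ be $\Pi_2$-complete. The choice $P=Q=E$ gives (b). The choices $(P,Q)=(\emptyset,E)$ and $(P,Q)=(E,\{2,3,\dots\})$ give (c).
\end{proof}

\subsection{A sequence with prescribed statistics}
For the two remaining parts, $Z$ is constant. Its value is given by the next lemma.

\begin{lemma}\label{lem:stat}
Let $W_1\supset W_2\supset\cdots$ be uniformly decidable sets of non-empty words with intersection $W\neq\emptyset$. Let $R_n$ be the concatenation, in length-lexicographic order, of the powers $w^{\lfloor n4^{-|w|}\rfloor}$ with $w\in W_n$. Then $|R_n|\le2n$, and $z=R_1R_2\cdots$ is a computable configuration. It has a distribution $\mu$ under $\sigma$, and
\[
L(\supp\mu)=\{u: u\text{ occurs in }w^\infty\text{ for some }w\in W\}.
\]
\end{lemma}

\begin{proof}
The sum of $|w|4^{-|w|}$ over all words equals $2$, so $|R_n|\le2n$. Only words with $4^{|w|}\le n$ contribute to $R_n$, and $R_n$ is non-empty for large $n$. So $z$ is infinite and computable.

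Fix a word $u$. Let $N(w)$ be the number of positions $i<|w|$ at which $u$ occurs in $w^\infty$. Let $a_n(w)$ be the number of occurrences of $u$ in $z$ that start inside the power of $w$ in $R_n$. If $w\notin W$, then $a_n(w)=0$ for large $n$. If $w\in W$, then $a_n(w)$ is within $|u|$ of $\lfloor n4^{-|w|}\rfloor N(w)$. In all cases $a_n(w)/n\le|w|4^{-|w|}$, so dominated convergence gives
\[
\frac1n\sum_wa_n(w)\longrightarrow c_u:=\sum_{w\in W}4^{-|w|}N(w).
\]
Therefore $(c_u+o(1))n^2/2$ occurrences of $u$ start in any prefix of $z$ that ends inside $R_n$. Taking $u$ empty shows that this prefix has length $(c+o(1))n^2/2$, where $c=\sum_{w\in W}|w|4^{-|w|}>0$. So every word $u$ has frequency $c_u/c$ in $z$. Hence $\mu$ exists and $\mu[u]=c_u/c$, which is positive exactly for the stated words.
\end{proof}

\subsection{A $\Sigma_2$-complete statistical attractor}

\begin{proof}[Proof of {\rm(d)}]
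Let $S=\{e\ge2:\exists k\ge1\,\forall j\ \Phi(e,k,j)\}$ be $\Sigma_2$-complete, with $\Phi$ decidable. Apply Lemma~\ref{lem:stat} to
\[
W_n=\{0^k1^e:\ k\ge1,\ e\ge2,\ \Phi(e,k,j)\text{ for all }j<n\}.
\]
The sequence $z$ contains no $010$. By Lemma~\ref{lem:map} with $Z\equiv z$, the set $A=\supp\mu$ is the statistical attractor of a computable map. Since $W$ is $\Pi_1$, the set $L(A)$ is $\Sigma_2$. It is complete because, for $e\ge2$, we have $01^e0\in L(A)$ if and only if $e\in S$.
\end{proof}

\subsection{A $\Pi_1$-complete strong attractor}

\begin{proof}[Proof of {\rm(a)}]
Let $H$ be a $\Sigma_1$-complete set of positive integers and put $A=A_H$. Let $W_n$ be the set of words that begin and end with $0$ and contain no $01^e0$ with $e\in H_{n(n+1)}$. Then $W=\bigcap_nW_n$ consists of the words that begin and end with $0$ and contain no $01^e0$ with $e\in H$. In a concatenation of such words every junction reads $00$, so each occurrence of $01^e0$ with $e\geq1$ lies inside one of them. In particular, all infinite concatenations of words of $W$ belong to $A$.

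\emph{The set $A$.} Suppose $u$ contains no $01^e0$ with $e\in H$. As $H$ has infinite complement, we can choose $a,b$ with $01^au1^b0\in W$. So $L(A)$ consists of exactly these words $u$, and they are the factors of the words of $W$. Thus $L(A)$ is $\Pi_1$. It is complete because, for $e\geq1$, we have $01^e0\in L(A)$ if and only if $e\notin H$.

For $w,w'\in W$, the point $w0^nw'0^\infty$ lies in $A$ for every $n$, so $\sigma$ is topologically mixing on $A$. For $e\ge1$ outside $H$, the words $0^{e+2}$ and $01^e0$ can be concatenated freely, and can follow any word of $W$. So $A$ has positive entropy and no isolated point. The concatenation of all the words of $W$ has a dense orbit in $A$.

\emph{The dynamics.} Take $z$ and $\mu$ from Lemma~\ref{lem:stat}. The description of $L(A)$ gives $\supp\mu=A$. An occurrence of $01^e0$ in $R_n$ starts at a position $i<n(n+1)$ of $z$ and has $e\notin H_{n(n+1)}$, so it is not a fault. Hence $z\in Y_H$, and Lemma~\ref{lem:map} applies with $Z\equiv z$.

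By part (ii) of that lemma, $T=\sigma$ on $A$, the set $A$ is strongly attracting with $U=X$, and $\omega(x)\subset A$ for every $x$. By part (i), every $x\notin Y_H$ has distribution $\mu$, and so $A=\supp\mu\subset\omega(x)\subset A$. Thus $A$ is the attractor in all three senses. Finally, $L(A)$ is not r.e., so $\mu$ is not computable.
\end{proof}

\begin{remark}\label{rem:exact}
The arXiv version of \cite{RS} states Proposition~\ref{prop:upper}(vi) without the hypothesis $T^{-1}A\subset A$. Some such hypothesis is needed. The shift maps cylinders onto cylinders, and some iterate of each cylinder is all of $X$. So the set $A$ above is exact for $\sigma:X\to X$, although it is $\Pi_1$ and not $\Sigma_1$.
\end{remark}

\section{Complex attractors on the interval}\label{sec:interval}

Let $\C$ be the middle-thirds Cantor set. We copy $T$ onto $\C$ and make the extension constant on half of every gap. Almost every orbit then falls onto the copy of the orbit of $z$.

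\begin{lemma}\label{lem:interval}
Let $T$ be given by Lemma~\ref{lem:map} for a constant map $Z\equiv z$. There are a computable homeomorphism $\phi:X\to\C$ and a computable map $f:[0,1]\to[0,1]$ with $f\circ\phi=\phi\circ T$ such that
\begin{itemize}
\item[(i)] the points whose $f$-orbit meets the orbit of $\phi(z)$ include an open dense set of full Lebesgue measure;
\item[(ii)] if a closed set $A\subset X$ is $\Sigma_n$-complete or $\Pi_n$-complete, then so is $\phi(A)$; and $\phi(A)$ is $\Sigma_1$ only if $A$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $e\in H$, let $y=(01^e)^\infty$, and define
\[
\phi(x)=\sum_{i\,:\,x_i=y_i}2\cdot3^{-i-1}.
\]
The convex hull $I_u$ of $\phi([u])$ is one of the intervals of length $3^{-|u|}$ in the construction of $\C$. Set $f=\phi\circ T\circ\phi^{-1}$ on $\C$. On a gap $(a,b)$ of $\C$ with midpoint $c$, let $f$ be constant on $[a,c]$ and affine on $[c,b]$.

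\emph{Computability.} Given $k$, compute $n$ such that $x_{[0,n)}$ determines $T(x)_{[0,k)}$. If $|u|=n$, then $f$ maps $I_u\cap\C$, and hence all of $I_u$, into one interval of length $3^{-k}$. Replace $f$ on each such $I_u$ by the affine function with the same values at the endpoints. The result is a continuous polygonal map with finitely many vertices, computable from $k$, and within $3^{-k}$ of $f$. So $f$ is continuous and computable.

\emph{Proof of} (i). Let $O$ be the union of all the half-gaps $(a,c)$ and of those gaps $(a,b)$ for which $f(a)=f(b)$. On each of these intervals $f$ equals $f(a)$. The ternary expansion of a left endpoint $a$ ends in $2$'s, so $\phi^{-1}(a)$ eventually agrees with $y$ and lies outside $Y_H$. By Lemma~\ref{lem:map}, every orbit that enters $O$ therefore meets the orbit of $\phi(z)$.

Let $D$ be the closed set of points whose orbit never enters $O$, so that $f(D)\subset D$. Let $\theta\le1$ be the supremum of $\Leb(D\cap G)/\Leb(G)$ over all gaps $G$. If $G=(a,b)$ meets $D$, then $D\cap G\subset[c,b]$, and $f$ maps $[c,b]$ affinely onto a non-degenerate interval $J$ with endpoints in $\C$. Up to a null set, $J$ is a union of gaps, so $D$ fills a proportion at most $\theta$ of $J$, and hence of $[c,b]$. This gives $\theta\le\theta/2$, so $\theta=0$. As $\C$ is null, $D$ is null. Its complement is then open, dense and of full measure.

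\emph{Proof of} (ii). An open ideal ball meets $\phi(A)$ if and only if it contains $I_u$ for some $u\in L(A)$. A closed ideal ball meets $\phi(A)$ if and only if, for every $k$, it meets $I_u$ for some $u\in L(A)$ of length $k$. So $\phi(A)$ is $\Sigma_n$ or $\Pi_n$ whenever $A$ is. Conversely, the ball of radius $3^{-|u|}$ centred at the midpoint of $I_u$, whether open or closed, meets $\C$ exactly in $\phi([u])$. This reduces $L(A)$ to both sets of balls associated with $\phi(A)$.
\end{proof}

\begin{proof}[Proof of {\rm(e)} and {\rm(f)}]
By Lemma~\ref{lem:interval}(i), the set $\phi(\omega_\sigma(z))$ is the topological and metric attractor of $f$. If $z$ has distribution $\mu$, then $\phi_*\mu$ is the unique physical measure of $f$, and $\phi(\supp\mu)$ is its statistical attractor.

For (e), take $H$ and $z$ from the proof of (a), where $\omega_\sigma(z)=\supp\mu=A$. We saw that $A$ is transitive and has no isolated point, so $\phi(A)$ is a transitive Cantor set. By Lemma~\ref{lem:interval}(ii) it is $\Pi_1$-complete and not $\Sigma_1$. In particular $\phi_*\mu$ is not computable.

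For (f), take $H=\{1\}$. For the first map let $z=Z(0^\infty)$, with $Z$ as in \eqref{eq:Z} and $P=Q=E$, so that $\omega_\sigma(z)=K_E$. For the second, let $z$ be the sequence from the proof of (d). Lemma~\ref{lem:interval}(ii) gives the stated complexities.
\end{proof}

\end{document}
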